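\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\red}[1]{\langle #1\rangle}

\begin{document}

\title[First return systems in every signature]{First return systems for continued fractions of every signature $(m,n,\infty)$, and a general criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calta, Kraaikamp and Schmidt attached interval maps $T_{m,n,\alpha}$, $0\le\alpha\le1$, to each triangle group of signature $(m,n,\infty)$. We prove that each of these maps, as well as its first pointwise expansive power, has natural extension given by the first return of the geodesic flow to a cross section. For $0<\alpha<1$, entropy times planar mass equals the volume of the unit tangent bundle. This identity was known for $m\le 3$.

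For a piecewise M\"obius map with branches in an arbitrary lattice, we show under mild hypotheses that a planar natural extension exists and that entropy times mass is an integer multiple of the volume. The integer counts tail classes, and it equals one exactly when the map is of first return type.

We also show that in every signature the entropy of $T_{m,n,\alpha}$ is continuous in $\alpha$, and that matching fails only on a set of Hausdorff dimension zero. For $m,n\ge3$ the entropy is monotone on each side of an explicit parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{All signatures, all lattices, and the entropy functions}
Fix integers $m,n\ge2$, not both equal to $2$, and put $a=2\cos(\pi/m)$, $b=2\cos(\pi/n)$, $t=a+b$. The transformations
\[
Ax=x+t,\qquad Bx=-b-1/x,\qquad Cx=a-1/x
\]
satisfy $C=AB$ and $C^m=B^n=1$. They generate a triangle group $G_{m,n}$ of signature $(m,n,\infty)$. For $\alpha\in[0,1]$ let $\ell=(\alpha-1)t$, $r=\alpha t$ and $I=[\ell,r)$. The map of \cite{CKS1} is
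\[
T_{m,n,\alpha}(x)=A^kC^lx\qquad(\ell\le x\le r),
\]
where $l\ge1$ is least with $C^lx\notin I$, and $k$ is chosen so that the value lies in $I$.

For a lattice $\Gamma$, write $V_\Gamma$ for the volume of the unit tangent bundle of $\Gamma\backslash\mathbb H$. The measure $\mu$ and the other terms used in the following statements are defined in \S\ref{s:back}.

\begin{Thm}\label{t:main}
Let $T=T_{m,n,\alpha}$, for any $m,n$ as above and any $\alpha\in[0,1]$.
\begin{enumerate}
\item[(i)] $T$ has a unique conservative planar extension $\Omega_{m,n,\alpha}$. It is ergodic, its marginal is $\sigma$-finite and equivalent to Lebesgue measure on $I$, and it is the natural extension of $T$. Its mass is finite if and only if $0<\alpha<1$.
\item[(ii)] For $0<\alpha<1$,
\[
h(T)\,\mu(\Omega_{m,n,\alpha})=V_{G_{m,n}}=2\pi^2\Big(1-\frac1m-\frac1n\Big).
\]
\item[(iii)] Both $T$ and its first pointwise expansive power have natural extension given by the first return of the geodesic flow to a cross section in the unit tangent bundle of $G_{m,n}\backslash\mathbb H$.
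\end{enumerate}
\end{Thm}

The main theorem of Schmidt \cite{Sch} is the case $m=3$, $0<\alpha<1$ of (ii) and of the assertion in (iii) about the expansive power. The domains used there have finite mass, so by (i) they agree with ours.

The next result explains when such an identity holds. Say that $x$ and $x'$ are in the same \emph{tail class} of $T$ if $T^ix=T^jx'$ for some $i,j\ge0$.

\begin{Thm}\label{t:general}
Let $\Gamma\subset\mathrm{PGL}_2(\mathbb R)$ be a lattice, cocompact or not, and let $Tx=M(x)x$ be a piecewise $\Gamma$ map of a bounded Borel set $X\subset\mathbb R$. Suppose that $T$ has an ergodic invariant probability measure $\nu$, equivalent to Lebesgue measure on $X$, with
\[
\int\log\|M\|\,d\nu<\infty\qquad\text{and}\qquad\int\log|T'|\,d\nu>0 .
\]
Then $T$ has a unique conservative planar extension $\Omega$. It has finite mass and is the natural extension of $(T,\nu)$. There is an integer $d\ge1$ such that $\Gamma x\cap X$ consists of exactly $d$ tail classes for almost every $x$, and
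\[
h(T)\,\mu(\Omega)=d\,V_\Gamma .
\]
The natural extension of $T$ is of first return type if and only if $d=1$. The same holds for the first pointwise expansive power of $T$.
\end{Thm}

The hypotheses hold, for instance, for any ergodic absolutely continuous invariant probability measure of an eventually expansive map with finitely many branches, with $X$ the set where the density is positive. Every $d$ occurs: take the $d$-th iterate of the Gauss map and $\Gamma=\mathrm{PGL}_2(\mathbb Z)$.

Our construction also controls the dependence on $\alpha$. One says that $\alpha$ is \emph{matching} if the $T_{m,n,\alpha}$-orbits of $\ell$ and $r$ meet. For $m,n\ge3$ put
\begin{equation}\label{e:H}
H=\begin{cases}B^{(n-1)/2}&\text{if $n$ is odd},\\ B^{n/2}C^{-1}B^{n/2}&\text{if $n$ is even}.\end{cases}
\end{equation}
We will see that $CH$ has exactly one fixed point $\ell^*$ in $H^{-1}(0,\infty)$. Let $\alpha^*=1+\ell^*/t$. For example, $\alpha^*=(5-\sqrt5)/4$ when $m=n=3$.

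\begin{Thm}\label{t:entropy}
Fix $m,n\ge2$, not both equal to $2$.
\begin{enumerate}
\item[(i)] The function $\alpha\mapsto h(T_{m,n,\alpha})$ is continuous on $(0,1)$ and tends to zero at both ends.
\item[(ii)] The non-matching parameters form a set of Hausdorff dimension zero.
\item[(iii)] If $m,n\ge3$, the entropy is nondecreasing on $(0,\alpha^*]$ and nonincreasing on $[\alpha^*,1)$.
\end{enumerate}
\end{Thm}

\subsection{Motivation}
The Gauss map is a factor of a first return map of the geodesic flow on the modular surface \cite{Se,Ar}, and this accounts for the value of its entropy. Calta, Kraaikamp and Schmidt \cite[\S1.2]{CKS2} ask which interval maps arise from a geodesic flow in this way. They also ask whether their results for $m=3$ have analogs for $m>3$, where they expect matching to have full measure. Theorem~\ref{t:general} answers the first question for a wide class of piecewise M\"obius maps. Theorems~\ref{t:main} and~\ref{t:entropy} answer the second for the maps $T_{m,n,\alpha}$.

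\subsection{Earlier progress}
For $m=3$, matching almost everywhere is proved in \cite{CKS1}. Planar natural extensions, ergodicity and continuity of entropy are obtained in \cite{CKS2}, using \cite{CKS3}. The paper \cite{CKS2} introduces the first pointwise expansive power, derives its first return property from the volume identity, and proves that identity for $m=n=3$. Schmidt \cite{Sch} proves the identity for $m=2$ and $m=3$, starting from Nakada's entropy formula for the Rosen fractions \cite{Na}. He also determines the shape of the entropy function for $m=2$. For $(m,n)=(2,3)$, that shape and the dimension of the non-matching set are due to Carminati, Isola and Tiozzo \cite{CIT}. For $n\ge m>3$ we know only of the study of $\alpha=0,1$ in \cite{CKS1}.

The results closest to Theorem~\ref{t:general} are those of Arnoux and Schmidt. In \cite{AS1} they characterize first return type by the volume identity, for ergodic expansive maps with a given planar extension. In \cite{AS2} they construct a compact attractor which gives the natural extension under hypotheses that include its having positive measure. Explicit attractors and entropy formulas for particular families appear in \cite{KU,AKU}. Panti \cite{Pa} counts tail classes for a class of $\mathrm{PGL}_2(\mathbb Z)$ algorithms, and shows that synchronization of a finite automaton forces a single class almost everywhere.

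\subsection{Approach in this paper}
We neither find the boundary of a planar domain nor evaluate an integral over it. Arnoux's method \cite{Ar,AS1} maps a suspension of the planar system to the unit tangent bundle. We identify the degree of this map with the number of tail classes.

For $T_{m,n,\alpha}$ we read the orbit from the cutting sequence of a geodesic, in the spirit of Series \cite{Se}. Only one extra sign is needed, and it is reset whenever the cutting sequence map visits $I$. This is a synchronization of the kind used by Panti, and it gives degree one. Dajani, Kraaikamp and Sanderson \cite{DKS} similarly obtain the natural extensions of Nakada's maps from that of the Farey map. Our use of balanced words corresponds to the Farey words of \cite{CIT}.

\subsection{Outline}
Section~\ref{s:back} fixes terminology. Section~\ref{s:lattice} proves Theorem~\ref{t:general}. Section~\ref{s:triangle} constructs $\Omega_{m,n,\alpha}$ and proves Theorem~\ref{t:main}. Section~\ref{s:param} proves Theorem~\ref{t:entropy}.

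\section{Background}\label{s:back}

\subsection{Geodesics and the unit tangent bundle}
We regard $\mathrm{PGL}_2(\mathbb R)$ as the isometry group of $\mathbb H$, and use matrices of determinant $\pm1$. Let $z=(x,w)$ denote the geodesic from $w$ to $x$. The action $gz=(gx,gw)$ preserves
\[
d\mu=\frac{dx\,dw}{(x-w)^2}=dx\,du,\qquad\text{where } u=\frac1{x-w}.
\]
In the coordinate $y=-1/w$ of \cite{CKS2,Sch}, this is $dx\,dy/(1+xy)^2$. If $g$ has bottom row $(\gamma,\delta)$, then
\begin{equation}\label{e:affine}
u(gz)=\det g\,\big((\gamma x+\delta)^2u-\gamma(\gamma x+\delta)\big).
\end{equation}
Put $\tau(g,x)=\log|g'(x)|=-2\log|\gamma x+\delta|$. Thus $g$ acts affinely on the fiber over $x$, multiplying $u$-lengths by $e^{-\tau(g,x)}$.

Let $(z,s)$ be the unit tangent vector to $z$ whose base point lies on the horocycle at $x$ of Euclidean diameter $e^{-s}$. The geodesic flow translates $s$, and
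\begin{equation}\label{e:action}
g(z,s)=(gz,\ s-\tau(g,x)).
\end{equation}
The set $s=0$ is Arnoux's transversal. Liouville measure is $d\mu\,ds$, and with this normalization $V_\Gamma=\pi\cdot\operatorname{area}(\Gamma\backslash\mathbb H)$.

\medskip\noindent
{\bf Convention.} Statements about planar sets are made up to null sets. Since $\Gamma$ is countable, we may discard a $\Gamma$-invariant null set and call the remaining points \emph{generic}. For generic $z$, no nontrivial element of $\Gamma$ fixes $x$, and $x,w\notin\Gamma\infty$. In particular, $gx=g'x$ implies $gz=g'z$.

\subsection{Planar extensions and first return type}
A \emph{piecewise $\Gamma$ map} of $X$ is a map $Tx=M(x)x$ of $X$ to itself, with $M:X\to\Gamma$ Borel. We write $\mathcal Tz=M(x)z$ and $\tau_T(z)=\log|T'(x)|=\tau(M(x),x)$, and likewise for other maps. The \emph{first pointwise expansive power} of $T$ is $Ux=T^{L(x)}x$, where $L(x)\ge1$ is least with $|(T^{L(x)})'(x)|>1$. In all our cases $L$ will be finite almost everywhere.

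A \emph{planar extension} of $T$ is a set $\Omega$ of positive $\mu$-measure, lying over $X$, which $\mathcal T$ maps bijectively to itself. Then $\mathcal T$ preserves $\mu$ on $\Omega$, and $T$ preserves the marginal. The extension is \emph{conservative} if Poincar\'e recurrence holds on it, as it does when $\mu(\Omega)<\infty$. It is the \emph{natural extension} if $z\in\Omega$ is determined by the first coordinates of its backward orbit.

A \emph{cross section} is a measurable subset of $\Gamma\backslash T^1\mathbb H$ which almost every flow line meets in a discrete set of times, unbounded in both directions. We say that $\Omega$ is of \emph{first return type} if, for some measurable $\phi:\Omega\to\mathbb R$, the map $z\mapsto\Gamma(z,\phi(z))$ is a bijection onto a cross section and carries $\mathcal T$ to the first return map. This is the meaning of Theorem~\ref{t:main}(iii). Arnoux's method is the case $\phi=0$, and we always have $\phi=0$ for the map $U$.

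\subsection{Facts from ergodic theory}
Entropy always refers to normalized measures. We use the following standard results.
\begin{enumerate}
\item The geodesic flow on $\Gamma\backslash T^1\mathbb H$ is ergodic; equivalently, $\Gamma$ acts ergodically for $\mu$ \cite{Ho}. The flow has entropy $1$ for Liouville measure; see \cite{EL}.
\item An ergodic invertible measure preserving map $R$ of a nonatomic $\sigma$-finite space $Y$ is conservative. Almost every orbit then visits a given set $E$ of positive measure infinitely often in both directions. By Kac's formula, the integral over $Y$ of a nonnegative or integrable function equals the integral over $E$ of its sum along the excursion from $E$.
\item (Abramov \cite{Ab}.) If also $\mu(Y)<\infty$, the first return map $R_E$ satisfies $h(R_E)\mu(E)=h(R)\mu(Y)$. The suspension flow under a positive integrable roof $f$ has entropy $h(R)\mu(Y)/\int f\,d\mu$.
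\item Natural extensions and finite-to-one extensions preserve entropy.
\end{enumerate}

\section{Results for a general lattice}\label{s:lattice}

\subsection{The degree of a planar extension}
Let $\Omega$ be a planar extension of $T$. The number of $\mathcal T$-orbits in $\Omega\cap\Gamma z$ is a $\Gamma$-invariant measurable function of $z$. It therefore has an almost sure value $d\in\{1,2,\dots,\infty\}$, which we call the \emph{degree}. If $d=1$, every $\mathcal T$-invariant subset of $\Omega$ is the trace of a $\Gamma$-invariant set, so $\mathcal T$ is ergodic and conservative.

For $z\in\Omega$ define $s_k=s_k(z)$, $k\in\mathbb Z$, by $s_0=0$ and $s_{k+1}-s_k=\tau_T(\mathcal T^kz)$. We say that $\Omega$ \emph{drifts} if $s_k\to\pm\infty$ as $k\to\pm\infty$, for almost every $z$. Call $k$ a \emph{record} if $s_k>s_i$ for all $i<k$. Let $\Omega^*$ be the set of $z\in\Omega$ for which $0$ is a record.

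\begin{Prop}\label{p:degree}
Suppose that $\Omega$ drifts and has degree $d$.
\begin{enumerate}
\item[(a)] $\Omega^*$ is a planar extension of $U$, and $\int_{\Omega^*}\tau_U\,d\mu=dV_\Gamma$. If $\Omega$ is the natural extension of $T$, then $\Omega^*$ is that of $U$.
\item[(b)] Each of $\Omega$ and $\Omega^*$ is of first return type if and only if $d=1$.
\item[(c)] If $\mathcal T$ is ergodic and $d$, $\mu(\Omega)$ are finite, then $h(\mathcal T)\mu(\Omega)=dV_\Gamma$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Drift implies that the set of records is unbounded in both directions. The record following a record $k$ is the first $k'>k$ with $s_{k'}>s_k$. Hence $\mathcal U$ is the first return of $\mathcal T$ to $\Omega^*$, and $\Omega^*$ also has degree $d$. A backward $U$-orbit determines the backward $T$-orbit containing it, which gives the assertion about natural extensions.

Let $W=\{(z,s):z\in\Omega^*,\ 0\le s<\tau_U(z)\}$. By \eqref{e:action}, the projection $W\to\Gamma\backslash T^1\mathbb H$ carries the suspension flow of $\mathcal U$ to the geodesic flow. Fix a generic $z$ and any $s$, and let $(g_iz)_{i\in\mathbb Z}$ be one of the $d$ orbits of $\mathcal U$ in $\Omega^*\cap\Gamma z$. The numbers $\tau(g_i,x)$ increase from $-\infty$ to $\infty$, and
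\[
g_i(z,s)\in W\iff\tau(g_i,x)\le s<\tau(g_{i+1},x).
\]
This holds for exactly one $i$. So the projection is $d$-to-one, and $W$ has volume $dV_\Gamma$.

(b) If $d=1$, then $W$ is a fundamental domain, so $\Omega^*$ is of first return type with $\phi=0$. For $z\in\Omega^*$ and $0\le k<L=L(x)$, put
\[
\phi(\mathcal T^kz)=k\,\tau_U(z)/L-s_k(z).
\]
By \eqref{e:action}, the vector $(\mathcal T^kz,\phi(\mathcal T^kz))$ is equivalent to $(z,k\tau_U(z)/L)\in W$. The flow meets these points in the order of $k$ and then reaches $(\mathcal Uz,0)$. So $\Omega$ is of first return type.

Conversely, two points of $\Omega\cap\Gamma z$ give vectors on the same flow line, whatever $\phi$ is. If $\Omega$ is of first return type, they therefore lie in one $\mathcal T$-orbit, and $d=1$. The same argument applies to $\Omega^*$.

(c) The suspension flow is a finite-to-one extension of the geodesic flow, so it has entropy $1$. Abramov's formulas give $h(\mathcal T)\mu(\Omega)=h(\mathcal U)\mu(\Omega^*)=\int_{\Omega^*}\tau_U\,d\mu$.
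\end{proof}

\subsection{Absorption and tail classes}

\begin{Lem}\label{l:absorb}
Suppose that $\Omega$ drifts, is ergodic, and has fibers of positive length over almost all of $X$. Then the $\mathcal T$-orbit of almost every point over $X$ enters $\Omega$. The sets $\Omega$ and $\Omega^*$ are the only conservative planar extensions of $T$ and $U$, respectively. For almost every $x$, the degree equals the number of tail classes in $\Gamma x\cap X$.
\end{Lem}

\begin{proof}
Use the coordinates $(x,u)$, and let $E$ be the set of points whose orbit enters $\Omega$. Fix $\varepsilon>0$. Let $\Omega(\theta)$ be the set of $(x,u)\in\Omega$ such that the fiber $\Omega_x$ fills a proportion at least $1-\varepsilon$ of every interval with center $u$ and radius at most $\theta$. By the Lebesgue density theorem, almost every $z=(x,u)\in\Omega$ lies in some $\Omega(1/p)$, $p\in\mathbb N$. By recurrence it returns there at arbitrarily large times $k$.

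Given $R>0$, the map $\mathcal T^k$ sends $\{x\}\times[u-R,u+R]$ affinely onto an interval with center $\mathcal T^kz$ and radius $Re^{-s_k}$. This radius is below $1/p$ for large $k$. Hence $E_x$ fills a proportion at least $1-\varepsilon$ of $[u-R,u+R]$. Since $\varepsilon$ and $R$ are arbitrary, $E_x$ has full measure for almost every $x\in X$.

Let $\Omega'$ be a conservative planar extension of $T$. Almost every point of $\Omega'\setminus\Omega$ eventually leaves that set forever, so the set is null. Ergodicity then gives $\Omega'=\Omega$. The $\mathcal U$-iterates of a point are its $\mathcal T$-iterates at the times $k$ when $s_k>s_0,\dots,s_{k-1}$. For a point of $E$, drift shows that these eventually lie in $\Omega^*$. So the same argument applies to $U$.

Finally, for generic $z$ the correspondence $gx\mapsto gz$ carries $T$ on $\Gamma x\cap X$ to $\mathcal T$. Each tail class then meets $\Omega$. It does so in a single orbit, since $\mathcal T$ is bijective there.
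\end{proof}

\subsection{Proof of Theorem~\ref{t:general}}
Let $(\widetilde X,\widetilde T,\widetilde\nu)$ be the abstract natural extension, whose points are orbits $\widetilde x=(x_k)_{k\in\mathbb Z}$.

\smallskip\noindent
{\it Step 1: A map to the plane.} Let $(\gamma,\delta)$ be the bottom row of $M(x)$. Since $X$ is bounded, $|\gamma x+\delta|=O(\|M(x)\|)$. Applying this to $M(x)^{-1}$ at $Tx$ gives the same bound for $|\gamma x+\delta|^{-1}$. So $\tau_T$ and $\log^+|\gamma(\gamma x+\delta)|$ are integrable.

By \eqref{e:affine}, the $u$-coordinate of $\mathcal T^k(x_{-k},u=0)$ is the $k$-th partial sum of a series. Its $i$-th term has absolute value
\[
\big|\gamma(\gamma x+\delta)\big|_{x=x_{-i}}\cdot\exp\Big(-\sum_{p=1}^{i-1}\log|T'(x_{-p})|\Big).
\]
By the ergodic theorem, the first factor is at most $e^{o(i)}$ and the second decays exponentially. So the series converges almost everywhere, say to $u(\widetilde x)$. The map $\zeta(\widetilde x)=(x_0,u(\widetilde x))$ satisfies $\zeta\widetilde T=\mathcal T\zeta$. Thus $\omega=\zeta_*\widetilde\nu$ is an ergodic $\mathcal T$-invariant probability measure with marginal $\nu$.

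\smallskip\noindent
{\it Step 2: Absolute continuity.} We use Hopf's argument. The sums $s_k$ make sense on $\widetilde X$ and drift there. The records define $\widetilde X^*\subset\widetilde X$ and a suspension with roof $\tau_U$. By Kac's formula its mass is $\int\tau_T\,d\nu<\infty$. The map $(\widetilde x,s)\mapsto\Gamma(\zeta(\widetilde x),s)$ carries this suspension flow to the geodesic flow.

Whether the forward orbit of a vector equidistributes for Liouville measure depends only on its forward endpoint. By ergodicity it does so for Lebesgue almost every endpoint. Since $\nu$ is absolutely continuous, the image of the suspension measure is a finite invariant measure carried by such vectors. Integrating time averages of compactly supported continuous functions shows that it is a multiple of Liouville measure.

Now let $Z$ be a $\Gamma$-invariant $\mu$-null Borel set. It follows that $\zeta^{-1}Z\cap\widetilde X^*$ is null. The set $\zeta^{-1}Z$ is $\widetilde T$-invariant, so it is null too. Hence $\omega=f\mu$ for some density $f$.

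\smallskip\noindent
{\it Step 3: Bijectivity.} Each branch of $\mathcal T$ preserves $\mu$, so the invariance of $\omega$ reads
\[
f(z')=\sum_{\mathcal Tz=z'}f(z).
\]
In particular $f\circ\mathcal T\ge f$. Since $\omega$ is an invariant probability measure, equality holds $\omega$-almost everywhere. By ergodicity, $f$ is constant on $\Omega=\{f>0\}$. Thus $0<\mu(\Omega)<\infty$, and the displayed identity says that each point of $\Omega$ has exactly one preimage in $\Omega$. So $\Omega$ is a planar extension. The map $\zeta$ is an isomorphism, because $x_{-k}$ is the first coordinate of $\mathcal T^{-k}\zeta(\widetilde x)$.

The extension $\Omega$ drifts, and $dV_\Gamma=\int_{\Omega^*}\tau_U\,d\mu=\int_\Omega\tau_T\,d\mu$ is finite. Proposition~\ref{p:degree} and Lemma~\ref{l:absorb} give the remaining assertions.\qed

\section{From cutting sequences to $\Omega_{m,n,\alpha}$}\label{s:triangle}

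From now on $\Gamma=G_{m,n}$. We iterate maps only at points outside the countable set of cusps $\Gamma\infty$. Note that $1\le t<4$. For $0<\varepsilon<1$ let $K_\varepsilon=\{x:\varepsilon\le|x|\le1/\varepsilon\}$.

\subsection{The cutting sequence map}
With $\kappa_j=\sin(j\pi/m)/\sin(\pi/m)$, induction gives
\begin{equation}\label{e:powers}
C^{-j}=\begin{pmatrix}-\kappa_{j-1}&\kappa_j\\-\kappa_j&\kappa_{j+1}\end{pmatrix}.
\end{equation}
So the intervals $C^{-j}(-\infty,0)=(\kappa_{j-1}/\kappa_j,\kappa_j/\kappa_{j+1})$, $1\le j\le m-1$, tile $(0,\infty)$ from left to right. The first is $(0,1/a)$ and the last is $(a,\infty)$. The reflection $x\mapsto-x$ exchanges the roles of $(m,a,C)$ and $(n,b,B)$. Thus each $C$-orbit has exactly one negative point, and each $B$-orbit has exactly one positive point. Since $|x|+1/|x|\ge2$, we also have
\begin{equation}\label{e:order}
Cx<x\ \text{ if }x>0;\qquad Bx>x\ \text{ and }\ Cx>x+t\ \text{ if }x<0 .
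\end{equation}

For $x>0$, let $Fx=C^{j(x)}x$ be the negative point of the $C$-orbit of $x$, where $1\le j(x)<m$. For $x<0$, let $Fx=B^{j(x)}x$ be the positive point of its $B$-orbit, where $1\le j(x)<n$. Let $\Lambda=\{(x,w):xw<0\}$. The marginal of $\mu$ on $\Lambda$ is $dx/|x|$. Geometrically, $\mathcal F$ follows a geodesic through the tessellation of $\mathbb H$ by ideal $m$-gons and $n$-gons.

\begin{Lem}\label{l:Lambda}
$\Lambda$ is a planar extension of $F$ of degree one.
\end{Lem}

\begin{proof}
Let $z\in\Lambda$ be generic. Exactly one nontrivial power of $C$ keeps $z$ in $\Lambda$, namely the one making its positive coordinate negative. Likewise exactly one nontrivial power of $B$ does. These two moves are $\mathcal F$ and its inverse.

Any other nontrivial power of $C$ makes both coordinates positive, and any other nontrivial power of $B$ makes both negative. After that, continuing with alternating nontrivial powers keeps the two signs equal. So if $gz\in\Lambda$, and $g$ is written as an alternating product of such powers, then each factor acts as $\mathcal F^{\pm1}$.
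\end{proof}

Given an $F$-orbit $(x_i)$, write $x_i=g_ix_0$, with $g_i$ the corresponding product of branches or inverse branches. Let $\xi_i,\eta_i$ be the absolute values of the entries of $g_i\binom{x_0}{1}$. Then $|x_i|=\xi_i/\eta_i$ and
\begin{equation}\label{e:heights}
\tau(g_i,x_0)=-2\log\eta_i,\qquad\tau(Cg_i,x_0)=-2\log\xi_i .
\end{equation}

\begin{Lem}\label{l:shrink}
Both $\xi_i+\eta_i$ and $\min(\xi_i,\eta_i)$ are nonincreasing in $i$. If $x_i\in K_\varepsilon$, then $\xi_{i-2}+\eta_{i-2}\ge(1+\varepsilon/2)(\xi_i+\eta_i)$.
\end{Lem}

\begin{proof}
Let $j=j(x_{i-1})$. By \eqref{e:powers}, with $n$ in place of $m$ if $x_{i-1}<0$,
\[
\xi_{i-1}=\kappa_{j-1}\xi_i+\kappa_j\eta_i,\qquad\eta_{i-1}=\kappa_j\xi_i+\kappa_{j+1}\eta_i .
\]
Here $\kappa_j\ge1$ and $\kappa_{j\pm1}\ge0$, which gives monotonicity. If the generator used has order at least $3$, then one of $\kappa_{j\pm1}$ is at least $1$, so
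\[
\xi_{i-1}+\eta_{i-1}\ge\xi_i+\eta_i+\min(\xi_i,\eta_i).
\]
For $x_i\in K_\varepsilon$ the minimum is at least $\varepsilon(\xi_i+\eta_i)/2$. If the generator has order $2$, the step merely exchanges the two entries, and we apply the estimate to the preceding step.
\end{proof}

\subsection{Following one step of the cutting sequence}
Fix $\alpha\in[0,1]$. Let $\red x$ be the point $A^kx$ which lies in $I$, and put $\red z=A^kz$ for the same $k$. Define
\[
Sx=\red{Cx}=\red{Bx}.
\]
One step of $T=T_{m,n,\alpha}$ consists of steps of $S$, up to and including the first one taken at a point $y$ with $Cy\notin I$. By \eqref{e:order}, every negative $y\in I$ is such a point. So at most $m$ steps of $S$ are needed.

Call $x$ \emph{ready} if $x>0$ and $Cx<r$, or if $x<0$ and $Bx\ge\ell$.

\begin{Lem}\label{l:local}
Suppose that $x$ is not a cusp, and let $j=j(x)$.
\begin{enumerate}
\item[(i)] If $x\in I$, then $x$ is ready, and one step of $S$ leads from $\red x$ to $\red{Cx}$.
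\item[(ii)] If $x$ is ready, then $j-1$ steps of $S$ lead from $\red{Cx}$ to $\red{Fx}$. They are taken at $Cx,\dots,C^{j-1}x$ if $x>0$, and at $Bx,\dots,B^{j-1}x$ if $x<0$.
\item[(iii)] If $x\notin I$, then $Fx$ is ready, and the $S$-orbit of $\red x$ reaches $\red{CFx}$. If $x>0$, the steps are taken at the negative points
\[
B^kC^{-i}x,\qquad1\le i\le m-1-j,\quad1\le k\le n-1 .
\]
If $x<0$, they are taken at the positive points
\[
C^kB^{-i}x,\qquad1\le i\le n-1-j,\quad1\le k\le m-1 .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) follows from \eqref{e:order}. In (ii) the listed points, if any, satisfy $r>Cx>\dots>C^{j-1}x>0$ or $\ell\le Bx<\dots<B^{j-1}x<0$. So they lie in $I$, as required.

For (iii), first let $x\ge r$. The points $C^{-i}x$, $0\le i\le m-1-j$, are positive and increasing, and the last is $CFx$. Thus $CFx\ge r$, that is, $BFx\ge\ell$, and $Fx$ is ready. Let $y$ and $y'=C^{-1}y$ be consecutive points of this list. Then
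\[
\ell\le y-t=By'<B^2y'<\dots<B^{n-1}y'<0 .
\]
So $\red y=By'$, and $n-1$ steps lead to $\red{B^ny'}=\red{y'}$.

If $x<\ell$, the points $B^{-i}x$, $0\le i\le n-1-j$, are negative and decreasing. The last is $BFx<\ell$, so $CFx<r$ and $Fx$ is ready. For consecutive points $y$ and $y'=B^{-1}y$ we have
\[
r>y+t=Cy'>\dots>C^{m-1}y'>0 .
\]
So $m-1$ steps lead from $\red y$ to $\red{y'}$.
\end{proof}

\subsection{The planar domain}\label{ss:domain}
Let $z\in\Lambda$ be generic, and let $z_i=\mathcal F^iz$ have first coordinate $x_i$. The signs of the $x_i$ alternate. By Lemma~\ref{l:Lambda}, $\mathcal F$ is ergodic and conservative, so $x_i\in I$ infinitely often in both directions. Define
\[
\sigma_i=\sgn x_k,\quad\text{where $k\le i$ is greatest with }x_k\in I,
\]
and put
\[
p_i=\begin{cases}\red{Cz_i}&\text{if }\sigma_{i-1}=\sgn x_i,\\ \red{z_i}&\text{otherwise.}\end{cases}
\]
If $\sigma_i=\sgn x_i$, then $x_i$ is ready. Indeed, either $x_i\in I$, or else $\sigma_{i-1}=\sigma_i\ne\sgn x_{i-1}$, in which case $x_{i-1}\notin I$. So in each of the three possible cases, Lemma~\ref{l:local} leads from $p_i$ to $p_{i+1}$:
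\begin{itemize}
\item if $\sigma_{i-1}=\sigma_i=\sgn x_i$, use (ii);
\item if $\sigma_{i-1}\ne\sigma_i=\sgn x_i$, then $x_i\in I$, and we use (i) followed by (ii);
\item if $\sigma_{i-1}=\sigma_i\ne\sgn x_i$, then $x_i\notin I$, and we use (iii).
\end{itemize}
Thus $p_{i+1}=\mathcal S^{N(z_i)}p_i$, with $0\le N(z_i)\le mn$. Let $\Omega_S$ be the set of all points $\mathcal S^kp_0$ with $z\in\Lambda$ and $0\le k<N(z)$, and let
\[
\Omega=\Omega_{m,n,\alpha}=\mathcal S\big(\{(x,w)\in\Omega_S:Cx\notin I\}\big).
\]

\begin{Prop}\label{p:construct}
The sets $\Omega_S$ and $\Omega$ are drifting planar extensions of degree one, of $S$ and $T$ respectively. Over almost every $x\in I$, the fiber of $\Omega$ has positive length and is bounded in the coordinate $u$. Moreover,
\begin{equation}\label{e:mass}
\mu(\Omega)\le\mu(\Omega_S)=\int_\Lambda N\,d\mu\le m\,\mu(\Omega).
\end{equation}
\end{Prop}

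\begin{proof}
A generic orbit $(x_i)$ visits $K_{1/2}$ infinitely often in both directions. By Lemma~\ref{l:shrink}, $\xi_i+\eta_i$ tends to $0$ as $i\to\infty$ and to $\infty$ as $i\to-\infty$. The minimum of $\xi_i,\eta_i$ is monotone, and is comparable to their sum at these visits. So it also tends to $\infty$ as $i\to-\infty$.

Write $p_i=\widehat g_iz$. Since $\tau(A,\cdot)=0$, equation \eqref{e:heights} gives $\tau(\widehat g_i,x)\to\pm\infty$ as $i\to\pm\infty$. Also $\tau_S\ge-2\log t$, and at most $mn$ steps separate $p_i$ from $p_{i+1}$. So the same limits hold along the intermediate points.

It follows that the $p_i$ lie along one bi-infinite $\mathcal S$-orbit, which drifts and hence has no repeated points. By Lemma~\ref{l:Lambda}, this orbit is all of $\Omega_S\cap\Gamma z$. Thus $\Omega_S$ is a drifting planar extension of degree one. The map $(z,k)\mapsto\mathcal S^kp_0$, $0\le k<N(z)$, is a bijection onto $\Omega_S$, given piecewise by elements of $\Gamma$. This proves the equality in \eqref{e:mass}.

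By the description of $T$ in terms of $S$, the map $\mathcal T$ is the first return of $\mathcal S$ to $\Omega$, and every $\mathcal S$-orbit in $\Omega_S$ visits $\Omega$ with gaps at most $m$. So $\Omega$ drifts and has degree one, and the inequalities in \eqref{e:mass} hold.

If $x_i\in I$, then $\mathcal Sz_i$ is $p_i$ or $\mathcal Sp_i$, so it lies in $\Omega_S$. The map $S$ sends each one-sided neighborhood of $0$ in $I$ onto $I$. Hence almost every fiber of $\Omega_S$ has positive length. Since $Cx\notin I$ near $0$, a second application of $\mathcal S$ gives the same for $\Omega$.

Finally, by Lemma~\ref{l:local} every point of $\Omega_S$ lies in $g\Lambda$ for one of the finitely many $g$ of the form $B^kC^i$ or $C^kB^i$. Its two coordinates are then separated on the boundary circle by $g0$ and $g\infty$. So there is a finite set $Q\subset\mathbb R$ such that
\begin{equation}\label{e:fiber}
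|u|\le1/\operatorname{dist}(x,Q)\quad\text{on }\Omega_S .
\end{equation}
This bounds the fibers.
\end{proof}

\begin{Lem}\label{l:finite}
Suppose that $0<\varepsilon\le1/6$ and $[-\varepsilon,\varepsilon]\subset I$. Then $N(z_i)=0$ unless $x_{i-1}$ or $x_{i-2}$ lies in $K_\varepsilon$. Consequently $\mu(\Omega)\le8mn\log(1/\varepsilon)$. If instead $\alpha\in\{0,1\}$, then $\mu(\Omega)=\infty$.
\end{Lem}

\begin{proof}
Suppose that $0<x_k<\varepsilon$. Then $x_{k+1}=Cx_k<-4$ and $x_{k+2}=B^{-1}x_{k+1}\in(0,1/2)$. Thus $\sigma_k=\sigma_{k+1}=\sigma_{k+2}=+$, while $j(x_{k+1})=n-1$ and $j(x_{k+2})=1$. Hence $N(z_{k+1})=N(z_{k+2})=0$. The case $-\varepsilon<x_k<0$ is symmetric.

If $|x_k|>1/\varepsilon$, then $|x_{k+1}|<1/4$. So when neither $x_{i-1}$ nor $x_{i-2}$ is in $K_\varepsilon$, one of them has absolute value less than $\varepsilon$, and $N(z_i)=0$. The part of $\Lambda$ over $K_\varepsilon$ has mass $4\log(1/\varepsilon)$, and \eqref{e:mass} gives the bound.

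If $\alpha=0$, every $\sigma_i$ is negative. For $0<x<1/4$ we then have
\[
N(z)+N(\mathcal Fz)=(m-2)(n-1)+(n-2)>0,
\]
and this part of $\Lambda$ has infinite mass. The case $\alpha=1$ follows by reflection.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Since $\Omega$ has degree one, it is ergodic and conservative. Proposition~\ref{p:construct} gives the assertions about the marginal, Lemma~\ref{l:absorb} gives uniqueness, and Lemma~\ref{l:finite} determines when the mass is finite.

Suppose that the backward orbits of two generic points of $\Omega$ have the same first coordinates. These coordinates return infinitely often to a fixed interval at positive distance from $Q$. At such times $-k$, \eqref{e:fiber} bounds both $u$-coordinates. By \eqref{e:affine}, the $u$-coordinates of the two original points differ by $O(e^{s_{-k}})$, which tends to zero. So the points coincide, and $\Omega$ is the natural extension. This proves (i). Parts (ii) and (iii) are Proposition~\ref{p:degree} with $d=1$.\qed

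\medskip
Proposition~\ref{p:degree}(a) also gives $\int_{\Omega^*}\log|U'|\,d\mu=V_{G_{m,n}}$. This form of the volume identity holds for all $\alpha$, including $0$ and $1$.

\section{Matching and the entropy functions}\label{s:param}

\subsection{A formula for the mass, and continuity}

\begin{Lem}\label{l:cost}
We have $\mu(\Omega_{m,n,\alpha})=\int_\Lambda c_\alpha\,d\mu$, where, with $j=j(x_i)$,
\[
c_\alpha(z_i)=\begin{cases}
j-1&\text{if }x_i<0,\ \sigma_i=-,\\
n-1-j&\text{if }x_i<0,\ \sigma_i=+,\\
(m-1-j)(n-1)&\text{if }x_i>0,\ \sigma_i=-,\\
0&\text{if }x_i>0,\ \sigma_{i-1}=\sigma_i=\sigma_{i+1}=+,\ j=1,\\
1&\text{in all other cases with }x_i>0,\ \sigma_i=+.
\end{cases}
\]
\end{Lem}

\begin{proof}
As in \eqref{e:mass}, the mass is found by counting steps of $S$, but now only those taken at points $y$ with $Cy\notin I$. A step of type (i) at a negative point $x_{i+1}$ occurs exactly when $\sigma_i=+$ and $\sigma_{i+1}=-$. We charge it to the index $i$. This does not change the integral, as $\mathcal F$ preserves $\mu$.

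Every step at a negative point counts, which gives the first and third cases. In the second case the steps come in $n-1-j$ blocks $Cy',\dots,C^{m-1}y'$ with $y'<\ell$. Only the last step of each block counts.

If $x_i>0$ and $\sigma_i=+$, the steps charged to $i$ are those at $x_i$ (when $\sigma_{i-1}=-$), at $Cx_i,\dots,C^{j-1}x_i$, and at $C^jx_i$ (when $\sigma_{i+1}=-$). Only the last counts, and the list is empty exactly in the fourth case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entropy}(i)]
Fix $\alpha_0\in[0,1]$. For almost every $z$, the signs $\sigma_{-1},\sigma_0,\sigma_1$ are determined by finitely many strict inequalities. So $c_\alpha(z)=c_{\alpha_0}(z)$ for $\alpha$ near $\alpha_0$. Also $c_\alpha\le N+N\circ\mathcal F$. If $0<\alpha_0<1$, Lemma~\ref{l:finite} provides an integrable majorant for $\alpha$ near $\alpha_0$, so the mass is continuous there. If $\alpha_0\in\{0,1\}$, Fatou's lemma shows that the mass tends to infinity. Now apply Theorem~\ref{t:main}(ii).
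\end{proof}

\subsection{A circle map, and matching}\label{ss:circle}
Suppose that $0<\alpha<1$ and $r>a$, or equivalently $\ell>-b$. Then $F=C^{-1}$ on $[r,\infty)$, and this maps $[r,C\ell]$ increasingly onto $[B^{-1}\ell,\ell]$. In particular,
\begin{equation}\label{e:rl}
F^2r=F\ell,\qquad j(Fr)=j(\ell)+1 .
\end{equation}

Form a line from $\mathbb Z\times[0,\infty]$, ordered lexicographically, by identifying $(k,\infty)$ with $(k+1,0)$. Integers act on it by translating the first coordinate. The map $\widehat Fx=(-j(x),Fx)$ extends to a continuous increasing map from $(-\infty,0)$ into this line, and $\widehat F\ell=\widehat F(B^{-1}\ell)+1$. Define
\[
\Phi_\alpha(k,y)=k+\widehat F(C^{-1}\bar y),
\]
where $\bar y$ is the point of $[r,C\ell]$ nearest to $y$. This is the lift of a continuous nondecreasing circle map of degree one. It is also nondecreasing in $\alpha$, because $r$ and $C\ell$ are. Hence its rotation number $\rho(\alpha)$ is nondecreasing.

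Put $r_i=F^ir$ and $j_i=j(r_{2i-1})$. If $r_2,\dots,r_{2q-2}\in[r,C\ell]$, then
\begin{equation}\label{e:orbit}
\Phi_\alpha^q(0,r)=(-j_1-\dots-j_q,\ r_{2q}),\qquad j_1,\dots,j_q\in\{j_1,j_1-1\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:entropy}(ii)]
We may restrict $\alpha$ to a compact subinterval of $(0,1)$ and assume that $r$ is not a cusp. We have $\ell=\red r$ and $Sr=\red{Cr}$, and $r$ is ready. Apply Lemma~\ref{l:local}(ii) and (iii) repeatedly. As long as $r_0,\dots,r_{k-1}\notin I$, one of the $S$-orbits of $\ell$ and $r$ reaches $\red{r_k}$, and the other reaches $\red{Cr_k}$. If $r_k\in I$, they meet by part (i) of that lemma, and then the $T$-orbits meet as well. So for non-matching $\alpha$, the $F$-orbit of $r$ avoids $(\ell,r)$.

Consider the parameters with this last property and $r>a$. For them, every $r_{2i}$ lies in $[r,C\ell]$. The sum $j_{i+1}+\dots+j_{i+q}$ is minus the first coordinate of $\Phi_\alpha^q(0,r_{2i})$, a point between $\Phi_\alpha^q(0,0)$ and $\Phi_\alpha^q(0,0)+1$. So any two sums of $q$ consecutive letters differ by at most one. That is, $(j_i)$ is a balanced word on two consecutive letters. There are $O(q^3)$ balanced binary words of length $q$; see \cite{Mi} or \cite[Ch.~2]{Lo}.

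These orbits avoid a fixed neighborhood of $0$. They also avoid a fixed neighborhood of $\infty$, since $F$ sends large points to small ones. So they stay in a fixed $K_\varepsilon$. If $r$ and $r'$ have the same letters $j_1,\dots,j_q$, they have the same matrix $g_{2q}$, and Lemma~\ref{l:shrink} gives
\[
|r-r'|=|r_{2q}-r'_{2q}|\,\eta_{2q}\,\eta'_{2q}=O\big((1+\varepsilon/2)^{-2q}\big).
\]
Our parameters are thus covered by $O(q^3)$ sets of exponentially small diameter, so they form a set of dimension zero.

If $r<a$, then $F\ell=C^{-1}r>r$ and $F^2\ell=Fr$. So the $F$-orbit of $\ell$ avoids $(\ell,r)$, and reflection reduces this to the previous case.
\end{proof}

\subsection{The turning point}\label{ss:turn}
Let $m,n\ge3$, so that $a\ge1$. With $H$ as in \eqref{e:H}, the interval $J=H^{-1}(0,\infty)$ lies in $(-b,0)$. On $J$, the map $H$ equals $F$ for odd $n$ and $F^3$ for even $n$. It increases from $0$ to $\infty$ there, while $C^{-1}$ stays between $1/t$ and $1/a$. Distinct M\"obius maps agree at no more than two points, counted with multiplicity. Hence $H-C^{-1}$ has exactly one zero $\ell^*$ in $J$, where it changes from negative to positive.

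Let $q^*=1$ for odd $n$ and $q^*=2$ for even $n$, and put $P^*=(n+1)q^*/2$. Take $\alpha=\alpha^*$, so that $r>a$. By \eqref{e:rl}, we have $j_1=(n+1)/2$ for odd $n$, and $(j_1,j_2)=(n/2+1,n/2)$ for even $n$. In both cases
\[
r_{2q^*}=C^{-1}\ell^*<1/a<r .
\]
For even $n$, the points $r_3$ and $\ell^*$ lie in the same branch of $F$, and $Fr_3<a<F\ell^*$. So $r_1<r_3<\ell^*$, that is, $r_2\in(r,C\ell^*)$. Thus \eqref{e:orbit} applies in both cases. Since $\Phi_{\alpha^*}$ takes the same value at $(0,r_{2q^*})$ and $(0,r)$, we obtain
\begin{equation}\label{e:star}
\Phi_{\alpha^*}^{q^*}(0,r)=(-P^*,C^{-1}\ell^*),\qquad\rho(\alpha^*)=-\frac{n+1}2 .
\end{equation}

\subsection{Proof of Theorem~\ref{t:entropy}(iii)}
We show that the mass is nonincreasing to the left of $\alpha^*$ and nondecreasing to its right.

\smallskip\noindent
{\it Step 1: Reduction to jumps.} Restrict $\alpha$ to a compact subinterval of $(0,1)$, and choose one $\varepsilon$ as in Lemma~\ref{l:finite} for all these parameters. Let $E=\Lambda\cap\{|x|<\varepsilon\}$, with return time $R$. By Kac's formula,
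\[
\mu(\Omega_{m,n,\alpha})=\int_E\sum_{i=1}^{R(z)}c_\alpha(z_i)\,d\mu .
\]
The signs $\sigma_0,\sigma_1,\sigma_R,\sigma_{R+1}$ do not depend on $\alpha$. So for generic $z$ the integrand is a step function of $\alpha$, which can jump only when some $x_i$, $1<i<R$, is an endpoint of $I$. It suffices to show that each jump $\Delta$ is at most $0$ when $\alpha<\alpha^*$, and at least $0$ when $\alpha>\alpha^*$.

At such a parameter, only one point of the orbit is an endpoint. Indeed, the $x_i$ are distinct. Also, if $z_{i'}=Az_i=CB^{-1}z_i$, the proof of Lemma~\ref{l:Lambda} gives $i'=i\pm2$, so $x_i$ and $x_{i'}$ cannot be $\ell$ and $r$.

Renumber so that the endpoint is $x_0$, and let $k\ge1$ be least with $x_k\in I$. As $\alpha$ increases through the parameter, either no sign changes and $\Delta=0$, or exactly $\sigma_0,\dots,\sigma_{k-1}$ change from $-$ to $+$. Assume the latter. By Lemma~\ref{l:cost}, $\Delta$ is the sum of these terms:
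\begin{itemize}
\item $n-2j(x_i)$ for each negative $x_i$ with $0\le i<k$;
\item for each positive $x_i$ with $0\le i<k$, a term which equals $1$ if $x_i>a$ and is negative otherwise;
\item $-1$ if $0<x_k<C^{-1}\ell$;
\item if $x_0=\ell$, a term $0$ or $-1$ coming from the index $-1$.
\end{itemize}

\smallskip\noindent
{\it Step 2: The case $r<a$.} Here $\alpha<\alpha^*$. Each negative $x_i$ with $0\le i<k$ satisfies $x_i\le\ell<-b$, so it contributes $2-n\le-1$. Each positive $x_i$ with $1\le i<k$ follows one of these and contributes at most $1$. If $x_0=r$, its contribution is negative. So $\Delta\le0$.

\smallskip\noindent
{\it Step 3: The case $r>a$.} Use the notation of \S\ref{ss:circle}. Let $q\ge1$ be least with $r_{2q}\notin[r,C\ell]$, and let $P=j_1+\dots+j_q$. If $x_0=r$, then $k=2q+1$ when $r_{2q}>C\ell$, and $k=2q$ when $r_{2q}<r$. The jump is then
\[
\Delta_r=(n+1)q-2P+\begin{cases}1&\text{if }r_{2q}>C\ell,\\-1&\text{if }r_{2q}<C^{-1}\ell,\\0&\text{if }C^{-1}\ell<r_{2q}<r.\end{cases}
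\]
If $x_0=\ell$, then by \eqref{e:rl} the first two terms, of sum $1+n-2j_1$, are replaced by $2+n-2j_1$ together with the term from the index $-1$. So in either case $\Delta\in\{\Delta_r,\Delta_r+1\}$. It remains to prove that $\Delta_r\le-1$ for $\alpha<\alpha^*$, and that $\Delta_r\ge0$ for $\alpha>\alpha^*$.

By \eqref{e:orbit}, $\Phi_\alpha^{q+1}(0,r)$ equals $\Phi_\alpha(0,r)-P+1$ if $r_{2q}>C\ell$, and $\Phi_\alpha(0,r)-P$ if $r_{2q}<r$. So $r_2,\dots,r_{2q}$ is a periodic orbit of the circle map. Its least period is $q$, since only its last point lies outside $[r,C\ell]$. As the map is monotone, $q$ is the denominator of $\rho(\alpha)$. In terms of the integer $D=q\,(n+1+2\rho(\alpha))$, we find
\[
\Delta_r=\begin{cases}D&\text{if }C^{-1}\ell<r_{2q}<r,\\D-1&\text{otherwise.}\end{cases}
\]
If $D\ne0$, then by \eqref{e:star} and the monotonicity of $\rho$ it has the sign of $\alpha-\alpha^*$, and we are done.

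Suppose that $D=0$. Then $q=q^*$. If $r_{2q}>C\ell$, then $P=P^*+1$. Since $\Phi_\alpha^{q}(0,r)$ is nondecreasing in $\alpha$, comparing \eqref{e:orbit} with \eqref{e:star} gives $\alpha<\alpha^*$. Here $\Delta_r=-1$, as required.

If $r_{2q}<r$, then $P=P^*$, and by \eqref{e:orbit} the letters $j_1,\dots,j_q$ are those found at $\alpha^*$. So $\ell\in J$ and $r_{2q}=H\ell$. By \S\ref{ss:turn}, $\Delta_r=-1$ for $\alpha<\alpha^*$ and $\Delta_r=0$ for $\alpha>\alpha^*$.

The value $r=a$ is a cusp, so no jump occurs there. This proves the monotonicity of the mass, and Theorem~\ref{t:main}(ii) gives that of the entropy.\qed

\end{document}
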